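\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Id}{\mathbf{1}}
\newcommand{\J}{\mathcal{J}}

\title{The minimal penalty for estimating the number of states\\ of a finite-state source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the penalty must be for penalized likelihood to find the number of states of a unifilar finite-state source. With $m$ symbols, $n$ observations and at most $K(n)$ states allowed, the critical penalty per state is
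$\max\{\log\log n,\,(m-1)\log\min(K(n),n)\}$.
When no bound is imposed, this is twice the penalty of the Bayesian Information Criterion. Hence, unlike for Markov chains and context trees, that criterion is inconsistent: for every non-null stationary ergodic process with entropy rate $H$, it selects asymptotically $nH/((m-1)\log n)$ states. We also find the minimax coding regret of the $k$-state sources to first order, uniformly in $k$.
\end{abstract}

\section{Introduction}

In this paper we find the smallest penalty for which penalized likelihood (PL) estimates the number of states of a \emph{finite-state source} in a strongly consistent way. We obtain its exact leading constant, for every choice of the maximal number of states. It follows that the Bayesian Information Criterion (BIC) is consistent when the search is limited to $n^\gamma$ states with $\gamma<1/2$, and inconsistent when $\gamma>1/2$ or when there is no limit.

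A finite-state source, also called a unifilar source or a probabilistic deterministic automaton, draws each symbol from a distribution attached to its current state. The next state is a function of the current state and of that symbol. Markov chains and finite context tree models are particular cases, but a finite-state source may have infinite memory. This is the class for which \citet{rissanen1986} developed the minimum description length analysis of strings.

For the order of a Markov chain, \citet{finesso1990} showed that a penalty of order $\log\log n$ suffices if the order is bounded in advance. \citet{csiszar2000} proved Kieffer's conjecture that BIC needs no such bound, and raised the problem of finding the smallest penalty with this property. Any positive multiple of the BIC penalty works \citep{csiszar2002}, and so does a penalty of order $\log\log n$ under a logarithmic bound on the order \citep{vanhandel2011}. For context trees, the consistency of BIC is due to \citet{csiszar2006} and, without a bound on the depth, to \citet{garivier2006}. \citet{leonardi2010} treated general penalties and gave a condition for consistency that links the penalty to the maximal depth.

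Less is known for finite-state sources. Strongly consistent estimators based on universal codes were given by \citet{kieffer1993} and \citet{debowski2020}. The closest result to ours is that of \citet{weinberger1994}, who obtained consistency by charging a sufficiently large multiple of $\log n$ for each state. To our knowledge, both the consistency of BIC and the size of the minimal penalty had remained undecided for this class.

Our proof of consistency starts from the argument of \citet{leonardi2010}. There, the maximum likelihood of the true model is replaced by the true probability, the gain of a finer model is written as a sum of Kullback--Leibler divergences weighted by counts, and these are controlled through the chi-square bound. We apply this to the product of a candidate machine with the true one. A candidate may mix arbitrarily slowly, so its counts need not concentrate. We show instead that their orders of magnitude have few possible values, and conclude by the method of mixtures \citep{robbins1970}.

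For the converse we build a machine that stores the beginning of the sample in its transition table. It is known that a $k$-state automaton can store about $(m-1)k\log_2k$ bits when it is queried on suitably chosen words \citep{champarnaud1989,ishigami1997}. Here the machine reads one random trajectory, which has to supply both the stored data and the addresses, and almost no transition may be wasted.

Section~2 contains the definitions and the statements, which are proved in Section~3. Section~4 discusses what is left open. Auxiliary inequalities are collected in Section~5.

\section{Definitions and results}

Let $A$ be an alphabet with $m\geq2$ symbols. We write $x_1^n$ for the sequence $(x_1,\dots,x_n)$, $\ell(w)$ for the length of a word $w$ and $\lambda$ for the empty word. Logarithms are natural unless a base is shown, and $y_+=\max(y,0)$.

\begin{definition}
A \emph{machine} $M$ consists of a finite set $S$ of states, an initial state $s_0$ and a transition map $g\colon S\times A\to S$, such that every state can be reached from $s_0$. We put $|M|=|S|$. A sequence $x_1^n$ determines the states $s_t=g(s_{t-1},x_t)$. A \emph{finite-state source} is a process whose law has the form
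\[
Q(x_1^n)=\prod_{t=1}^n q(x_t|s_{t-1}),
\]
where each $q(\cdot|s)$ is a distribution on $A$. It is \emph{irreducible} if every state leads to every other one by transitions of positive probability. Its \emph{order} is the least number of states in a representation of its law.
\end{definition}

Let $X_1,X_2,\dots$ be the observed process and $P$ its law. We call it \emph{non-null} if, for some $\alpha>0$, we have $P(a|x_1^t)\geq\alpha$ for all $a\in A$, $t\geq0$ and $x_1^t\in A^t$. If the process is stationary and ergodic, or is an irreducible finite-state source, then $-n^{-1}\log P(X_1^n)$ converges almost surely to the entropy rate $H$.

Given a machine $M$, define
\[
N_n(s,a)=\sum_{t=1}^n\Id\{s_{t-1}=s,\ x_t=a\},\qquad N_n(s)=\sum_{a\in A}N_n(s,a),
\]
and $\hat p_n(a|s)=N_n(s,a)/N_n(s)$. The maximum likelihoods for $M$ and for all machines with at most $k$ states are
\[
\hat P_M(x_1^n)=\prod_{s,a}\hat p_n(a|s)^{N_n(s,a)},\qquad
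\hat P_k(x_1^n)=\max_{|M|\leq k}\hat P_M(x_1^n),
\]
where factors with zero exponent equal one.

\begin{definition}
Let $f(n)>0$ satisfy $f(n)/n\to0$, and let $K(n)\in\{2,3,\dots,\infty\}$. The \emph{PL estimator} $\hat k_n$ with penalty $f$ and cutoff $K$ is the smallest minimizer of
\[
-\log\hat P_k(X_1^n)+kf(n)
\]
over the integers $1\leq k\leq K(n)$. It is \emph{strongly consistent} if, for every irreducible finite-state source of order $k_0\leq\liminf K(n)$, almost surely $\hat k_n=k_0$ for all large $n$.
\end{definition}

Each state carries $m-1$ free parameters, so BIC corresponds to $f(n)=\frac{m-1}2\log n$. Since $\hat P_n(x_1^n)=1$, we always have $\hat k_n\leq n$. Our main result says that the critical penalty is
\[
f^*(n)=\max\bigl\{\log\log n,\ (m-1)\log\min(K(n),n)\bigr\}.
\]

\begin{theorem}\label{teo:pen}
For any cutoff $K$ the following hold.
\begin{enumerate}
\item[\textup{(a)}] If $\liminf f(n)/f^*(n)>1$, or if $f(n)\geq(m-1)\log n$ for all large $n$, then $\hat k_n$ is strongly consistent.
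\item[\textup{(b)}] If $\limsup f(n)/f^*(n)<1$, then $\hat k_n$ is not strongly consistent. For independent uniform symbols, almost surely $\hat k_n>1$ infinitely often.
\end{enumerate}
\end{theorem}

For logarithmic penalties the failure affects every non-null source, and we can say how many states are selected. BIC is the case $c=1/2$ below.

\begin{corollary}\label{cor:bic}
Let $f(n)=c(m-1)\log n$ with $c>0$.
\begin{enumerate}
\item[\textup{(a)}] If $K(n)=\infty$, then $\hat k_n$ is strongly consistent if and only if $c\geq1$. When $c<1$, for every non-null process that is stationary ergodic or an irreducible finite-state source,
\[
\frac{\hat k_n\log n}{n}\to\frac{H}{m-1}\quad\text{almost surely}.
\]
\item[\textup{(b)}] If $K(n)=\lceil n^\gamma\rceil$ with $0<\gamma<1$, then $\hat k_n$ is strongly consistent when $c>\gamma$. When $c<\gamma$, almost surely $\hat k_n/K(n)\to1$ for every non-null irreducible finite-state source.
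\end{enumerate}
\end{corollary}

These statements rest on two-sided bounds for the log-likelihood ratio
\[
\Lambda_n(k)=\log\hat P_k(X_1^n)-\log P(X_1^n).
\]

\begin{theorem}\label{teo:lik}
The following hold almost surely.
\begin{enumerate}
\item[\textup{(a)}] For an irreducible finite-state source, all large $n$ and all $k\geq1$,
\[
\Lambda_n(k)\leq\log\log n+(m-1)k\log k+Ck\log\log(k\log n),
\]
where $C$ depends only on the source.
\item[\textup{(b)}] For a non-null finite-state source, any $\varepsilon\in(0,1)$, all large $k$ and all $n\geq1$,
\[
\Lambda_n(k)\geq(1-\varepsilon)\min\bigl\{(m-1)k\log k,\ -\log P(X_1^n)\bigr\}.
\]
\item[\textup{(c)}] For a non-null process that is stationary ergodic or an irreducible finite-state source, if $(m-1)k_n(\log n)/n\to y\in(0,\infty)$, then
\[
-\frac1n\log\hat P_{k_n}(X_1^n)\to(H-y)_+.
\]
\end{enumerate}
\end{theorem}

Our last result concerns universal coding. The minimax regret of the $k$-state sources is
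\[
R_n(k)=\min_Q\max_{x_1^n}\log\frac{\hat P_k(x_1^n)}{Q(x_1^n)}=\log\sum_{x_1^n}\hat P_k(x_1^n),
\]
where $Q$ ranges over all distributions on $A^n$. For fixed $k$ it is equivalent to $\frac{m-1}2k\log n$ \citep{rissanen1986}.

\begin{theorem}\label{teo:reg}
As $n\to\infty$, uniformly in $k\geq1$,
\[
R_n(k)=(1+o(1))\min\Bigl\{\frac{m-1}2\,k\log(nk),\ n\log m\Bigr\}.
\]
\end{theorem}

\section{Proofs of the theorems}

The letter $C$ denotes constants that may change from line to line. They never depend on $n$, on $k$ or on the candidate machine.

\subsection{Proof of Theorem~\ref{teo:lik}(a)}

In an irreducible representation of the source, merge the states from which the future has the same law. The result is an irreducible representation $(M_0,p)$ with one state for each conditional law of the future given a past of positive probability. Any representation needs a state for each of these laws, so $|M_0|=k_0$.

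Let $M$ be a machine with $k$ states. Run $M$ and $M_0$ together, and let $\bar M$ consist of the pairs of states that are reached with positive probability. It has at most $r=kk_0$ states, and each of them inherits a distribution $p(\cdot|s)$ from $M_0$. An \emph{edge} of $\bar M$ is a pair $(s,a)$ with $p(a|s)>0$. It goes from $s$ to the next state. Since $\bar M$ refines both $M$ and $M_0$,
\begin{equation}\label{eq:kl}
\log\frac{\hat P_M(X_1^n)}{P(X_1^n)}\ \leq\ \Gamma:=\sum_{s\in\bar M}G_s,
\qquad G_s=N_n(s)\,D\bigl(\hat p_n(\cdot|s)\,\Vert\,p(\cdot|s)\bigr).
\end{equation}
Here $D$ is the Kullback--Leibler divergence, and $G_s=0$ if $N_n(s)=0$.

Call $j(s)=\lceil\log_2\max(N_n(s),1)\rceil$ the \emph{level} of $s$. Describing the levels separately would cost $\log\log n$ for each state, which is too much. The next lemma describes them jointly.

\begin{lemma}\label{lem:levels}
There are an integer $i_0\geq16$ and deterministic sets $\J(M,i)$, $i\geq i_0$, with
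\[
\log|\J(M,i)|\leq Ck\log\log(ki),\qquad k=|M|,
\]
such that almost surely, for all large $i$, all $M$ and all $n\in(2^{i-1},2^i]$, the vector $(j(s))_{s\in\bar M}$ belongs to $\J(M,i)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the least positive value of $p$. Put $\beta=2/\alpha$, $h=\lceil\log i\rceil$ and $\nu=k^2+h$, and consider the condition
\begin{equation}\label{eq:typ}
N_n(s)\leq\beta N_n(s,a)+\nu\quad\text{for every edge $(s,a)$ of $\bar M$}.
\end{equation}
The symbols emitted at the successive visits to $s$ form an initial segment of an i.i.d.\ sequence with law $p(\cdot|s)$. By Chernoff's bound, a given edge violates (\ref{eq:typ}) for some $n$ with probability at most $\sum_{N>\nu}e^{-\alpha N/8}$. By Lemma~\ref{lem:count}, the sum of these bounds over all edges and all machines is at most $Ce^{-\alpha h/8}$. The condition weakens as $h$ grows. Hence almost surely, for all large $i$, it holds for all $M$ and $n$.

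Let $\J(M,i)$ be the set of level vectors of the sequences of positive probability that have length $n\in(2^{i-1},2^i]$ and satisfy (\ref{eq:typ}). To bound its size, take such a sequence, with states $s_0,\dots,s_n$ in $\bar M$, and put $W(s)=N_n(s)+\nu+2$. If the edge $(s,a)$ goes to $s'$, then $N_n(s,a)\leq N_n(s')+1$. As $\beta\geq2$, this gives
\begin{equation}\label{eq:step}
W(s)\leq\beta\bigl(N_n(s,a)+\nu+1\bigr)\leq\beta W(s').
\end{equation}
Let $B=mr\beta^h$, and call an edge from $s$ to $s'$ a \emph{link} if $W(s')\leq BW(s)$. The levels at the two ends of a link differ by at most
\[
b=\lceil\log_2(B(\nu+3))\rceil\leq C\log(ki).
\]
Ignoring their direction, the links divide the states into connected components.

Suppose that a component $U$ has at most $h$ states and does not contain $s_n$. We claim that $s_0\in U$ and that all levels in $U$ are at most $b$. Let $F$ be the largest count of an edge entering $U$ from outside, with $F=0$ if there is no such edge. The trajectory leaves $U$ at most $mrF+1$ times. From any visited state $s'\in U$ there is a path out of $U$, because $s_n\notin U$, and a shortest one has at most $h$ edges. Applying (\ref{eq:step}) along it, with only the first inequality at the last edge, we get
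\begin{equation}\label{eq:small}
W(s')\leq\beta^h(mrF+\nu+2)\leq B(F+\nu+2).
\end{equation}
This also holds for unvisited states, where $W(s')=\nu+2$. An edge entering $U$ with count $F$ starts at a state $s$ with $W(s)\geq F+\nu+2$. By (\ref{eq:small}) it would be a link, which is impossible. So no edge enters $U$. Therefore $s_0\in U$ and $F=0$, and (\ref{eq:small}) proves the claim.

There are at most $2^{mr}$ choices for the set of links, and then at most $(2b+1)^r$ choices for the differences of levels along a spanning forest. It remains to specify one level in each component.

If $r>h$, the claim shows that there are at most $r/h+2\leq3r/h$ components. This leaves at most $(i+1)^{3r/h}\leq e^{6r}$ choices.

If $r\leq h$, there is the component of $s_n$ and at most one other, whose levels are at most $b=O(h)$. The most visited state has level at least $i-1-\log_2r$, so for large $i$ it lies in the component of $s_n$. This leaves at most $(b+1)r(2+\log_2r)$ choices.

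In both cases the product of these numbers satisfies the stated bound.
\end{proof}

We now mix likelihood ratios. Choose $i\geq i_0$, a machine $M$ up to relabeling, a vector in $\J(M,i)$ and, for each $s\in\bar M$, a pair $(q_s,w_s)$ from the family that Lemma~\ref{lem:grid} attaches to $p(\cdot|s)$ and $j(s)$. With $k=|M|$, give this choice the weight
\[
\frac1{i\log^2i}\cdot\frac{1}{e^{3k}k^{(m-1)k}}\cdot\frac1{|\J(M,i)|}\cdot\prod_{s\in\bar M}w_s .
\]
By Lemma~\ref{lem:count}, the weights sum to at most one. For each choice,
\[
\prod_{t=1}^n\frac{q_{s_{t-1}}(X_t)}{p(X_t|s_{t-1})}
\]
is a nonnegative supermartingale. So is the weighted sum of these products, and its supremum $Z$ over $n$ is therefore finite almost surely.

For large $n$, let $i=\lceil\log_2n\rceil$. Given $M$, keep only the term of the sum that corresponds to the observed levels and to the pairs provided by Lemma~\ref{lem:grid}. By concavity, $\sum_s\log(1+G_s)\leq r\log(1+\Gamma/r)$. Hence
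\[
\Gamma\leq\log Z+\log i+(m-1)k\log k+Ck\log\log(ki)+mr\log(1+\Gamma/r),
\]
simultaneously for all $M$. Eventually $Z\leq\log i$. Dividing by $r$ then gives
\[
\Gamma/r\leq C\log(ki)+m\log(1+\Gamma/r),
\]
so $\Gamma/r\leq C\log(ki)$. Thus $mr\log(1+\Gamma/r)\leq Ck\log\log(ki)$. Since $\log i=\log\log n+O(1)$, we obtain the bound in (a) for $\Gamma$. That bound increases with $k$, and (\ref{eq:kl}) completes the proof. \qed

\subsection{Proof of Theorem~\ref{teo:lik}(b) and (c)}

Part (b) is the case $Q=P$ of the following proposition, which does not assume stationarity.

\begin{proposition}\label{prop:store}
Let the process be non-null, let $Q$ be a non-null finite-state source and let $\varepsilon\in(0,1)$. Outside an event whose probability is summable in $k$, we have for all $n$
\begin{equation}\label{eq:store}
\log\frac{\hat P_k(X_1^n)}{Q(X_1^n)}\geq(1-\varepsilon)\min\bigl\{(m-1)k\log k,\ -\log Q(X_1^n)\bigr\}.
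\end{equation}
In particular, almost surely this holds for all large $k$.
\end{proposition}

\begin{proof}
We cut the sample into about $(m-1)k$ blocks, each made of a long word and a short address. The machine predicts the word without error and then reads the address in a tree. The leaf it reaches points to the next word. A full $m$-ary tree has about $m-1$ leaves per internal node, so we must use nearly every leaf. For this reason we place the addresses where their last symbols are uniformly distributed.

Choose $\alpha\in(0,1/m)$ below all conditional probabilities of $P$ and $Q$. Fix $\delta\in(0,1)$ and an integer $b$ with $m^{-b}\leq\alpha\delta$. Put $\eta=(m\alpha)^b$, and fix an integer $\kappa$ with $(1-\eta)^\kappa(b+1/\alpha)\leq\delta/2$. For large $k$ let
\[
h=\lceil\sqrt{\log k}\,\rceil>b,\qquad T=\Bigl\lfloor\frac{k}{(m-1)^{-1}+6\delta}\Bigr\rfloor .
\]

\emph{The blocks.} Given any past, each word of length $b$ has conditional probability at least $\alpha^b=\eta m^{-b}$. The law of the next $b$ symbols is therefore a mixture of the uniform law, with weight $\eta$, and a residual law. A \emph{round} generates $h$ symbols as follows. Toss an independent coin that shows heads with probability $\eta$. Draw $h-b$ symbols from their conditional law under $P$ given all previous symbols. Then draw $b$ symbols from the uniform law if the coin shows heads, and from the residual law otherwise.

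A \emph{block} is generated in two stages. First, draw symbols one at a time according to $P$, until the conditional $Q$-probability of the symbols of this stage, given those before the block, falls below $k^{-(1-\delta)}$. Second, perform rounds until a round with heads is completed or $\kappa$ rounds have been made. The \emph{address} $u_i\in A^h$ of the $i$th block is the output of its last round. Its \emph{word} $w_i$ is the part of the block before the address.

Generate $T$ blocks and then continue according to $P$. Given all previous symbols and coins, each single draw and each round has the conditional law prescribed by $P$. So the sequence of symbols has law $P$, and we may prove the proposition in this construction.

From a given state of $Q$, the possible outputs of the first stage form a prefix-free set, as in the parsing of \citet{tunstall1967}. Each has $Q$-probability at least $\alpha k^{-(1-\delta)}$ and length at most $C\log k$. The second stage adds at most $\kappa h$ symbols. Hence the words $w_i$ have length at most $C\log k$ and belong to a deterministic set of size at most $k^{1-\delta+o(1)}$.

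\emph{The counts.} For $1\leq r\leq h$, put
\[
\pi_i(r)=\begin{cases}
m^{-\min(r,b)}(1-\alpha)^{(r-b)_+},&\text{if the last coin of block $i$ shows heads},\\
(1-\alpha)^{(r-b)_+},&\text{otherwise}.
\end{cases}
\]
Whether a round is the last of its block is known once its coin is tossed. Given everything generated before them, including that coin, the last $r$ symbols of $u_i$ take any specified value with probability at most $\pi_i(r)$.

The sum $\sum_r\pi_i(r)$ is at most $(m-1)^{-1}+\delta$ in the first case and $b+1/\alpha$ in the second. The number of blocks in the second case is binomial with parameters $T$ and $(1-\eta)^\kappa$. Thus, except with probability exponentially small in $k$,
\begin{equation}\label{eq:sumpi}
\sum_{i=1}^T\sum_{r=1}^h\pi_i(r)\leq\Bigl(\frac1{m-1}+2\delta\Bigr)T .
\end{equation}

Let $N(w,u)$ be the number of blocks with $(w_i,u_i)=(w,u)$. For $\ell(v)<h$ define
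\[
L(w,v)=\max\{N(w,u)\colon u\text{ begins with }v\},\qquad
E(w,v)=\sum_{\substack{i\colon w_i=w,\\ u_i\text{ begins with }v}}\pi_i(h-\ell(v)).
\]
If $u$ begins with $v$, successive conditioning and the inequality $1+\delta\pi\leq e^{\delta\pi}$ show that $(1+\delta)^{N(w,u)}e^{-\delta E(w,v)}$ has expectation at most one. There are at most $k^{1-\delta+o(1)}$ possible triples $(w,v,u)$, and $\log(1+\delta)\geq\delta/(1+\delta)$. By Markov's inequality, for large $k$ and except with probability $k\exp(-k^{\delta/2})$,
\begin{equation}\label{eq:load}
L(w,v)\leq(1+\delta)\bigl(E(w,v)+k^{\delta/2}/\delta\bigr)\quad\text{for all }w,v.
\end{equation}
Assume (\ref{eq:sumpi}) and (\ref{eq:load}). Summing over the possible pairs $(w,v)$ gives
\begin{equation}\label{eq:trees}
\sum_{w,v}L(w,v)\leq\Bigl(\frac1{m-1}+5\delta\Bigr)T+o(k).
\end{equation}
Since $\pi_i(h)\leq(1-\alpha)^{h-b}$, we also have
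\begin{equation}\label{eq:paths}
\sum_w\ell(w)L(w,\lambda)\leq C\log k\,\bigl(T(1-\alpha)^{h-b}+k^{1-\delta/2+o(1)}\bigr)=o(k).
\end{equation}

\emph{The machine.} We define a source $Q'$ with three kinds of states.
\begin{enumerate}
\item There is a state $(w,v,j)$ for each $\ell(v)<h$ and $1\leq j\leq L(w,v)$. It emits a uniform symbol $a$ and moves to $(w,va,j)$ if that state exists.
\item For each $w$ and $1\leq j\leq L(w,\lambda)$ there is a path of $\ell(w)$ states, labeled $(w,j)$. It emits $w$ with probability one and leads to $(w,\lambda,j)$.
\item There is a copy of the source $Q$.
\end{enumerate}
By (\ref{eq:trees}), (\ref{eq:paths}) and the choice of $T$, there are at most $k$ states when $k$ is large.

Let $j_i$ be the number of indices $i'\leq i$ with $(w_{i'},u_{i'})=(w_i,u_i)$. Then $j_i\leq L(w_i,v)$ for every proper prefix $v$ of $u_i$. So block $i$ can be read from the start of the path $(w_i,j_i)$, and only its last transition is not yet defined. The triples $(w_i,u_i,j_i)$ are distinct, and therefore so are these $T$ transitions.

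For $i<T$, direct the last transition of block $i$ to the start of the path $(w_{i+1},j_{i+1})$. Direct that of block $T$ to the state that $Q$ occupies after the $T$ blocks. Take the start of the path $(w_1,j_1)$ as the initial state, define the other transitions arbitrarily and discard unreachable states.

\emph{The likelihood.} Let $\tau$ be the time at which block $T$ ends, and let $t=\min(n,\tau)$. The sources $Q'$ and $Q$ make the same predictions after $\tau$. If $l$ addresses have begun by time $t$, then
\[
-\log Q'(X_1^t)\leq lh\log m,\qquad -\log Q(X_1^t)\geq l(1-\delta)\log k .
\]
Consequently,
\[
\log\frac{Q'(X_1^n)}{Q(X_1^n)}\geq\Bigl(1-\frac{h\log m}{(1-\delta)\log k}\Bigr)
\min\bigl\{(1-\delta)T\log k,\ -\log Q(X_1^n)\bigr\}.
\]
As $\hat P_k\geq Q'$, this implies (\ref{eq:store}) for small $\delta$ and large $k$.
\end{proof}

To prove (c), note that $e^{\Lambda_n(k)}$ has expectation at most $e^{R_n(k)}$ under any law $P$. By Markov's inequality, the Borel--Cantelli lemma and Lemma~\ref{lem:kt}, almost surely for all large $n$ and all $k\leq n$,
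\begin{equation}\label{eq:crude}
\Lambda_n(k)\leq\frac{m-1}2\,k\log(nk)+Ck+3\log n .
\end{equation}
Since $\hat P_k\leq1$, it follows that, uniformly in $k\leq n$,
\begin{equation}\label{eq:curve}
-\frac1n\log\hat P_k(X_1^n)\geq\Bigl(H-\frac{(m-1)k\log n}n\Bigr)_+-o(1).
\end{equation}

For the reverse inequality, take $Q=P$ if $P$ is a finite-state source. Otherwise let $Q$ be the Markov approximation of $P$ of order $d$, which is a non-null finite-state source whose states are the words of length at most $d$. By the ergodic theorem, $-n^{-1}\log Q(X_1^n)$ converges to a constant $H_Q$, and $H_Q\downarrow H$ as $d\to\infty$. As $\log k_n\sim\log n$, Proposition~\ref{prop:store} gives
\[
\limsup_{n\to\infty}-\frac1n\log\hat P_{k_n}(X_1^n)\leq H_Q-(1-\varepsilon)\min(y,H_Q).
\]
Letting $\varepsilon\to0$ and $d\to\infty$ finishes the proof. \qed

\subsection{Proof of Theorem~\ref{teo:pen}}

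To prove (a), observe that $\Lambda_n(k_0)\geq0$. Once $K(n)\geq k_0$, the value $k$ can thus be selected only if
\begin{equation}\label{eq:select}
\Lambda_n(k)\geq(k-k_0)f(n).
\end{equation}

We first exclude underestimation. Fix $M$ with $|M|<k_0$. The pair $(s,z)$ of states of $M$ and $M_0$ is a finite Markov chain. It enters a closed irreducible class, and its frequencies converge to the stationary law $\pi$ of that class. With $q(\cdot|s)=\sum_z\pi(z|s)p(\cdot|z)$, we get
\[
\frac1n\log\frac{\hat P_M(X_1^n)}{P(X_1^n)}\to-\sum_{s,z}\pi(s,z)\,D\bigl(p(\cdot|z)\,\Vert\,q(\cdot|s)\bigr).
\]
If the limit were zero, then $p(\cdot|z)=q(\cdot|s)$ for every pair in the class. The class is closed, so the law of the future from $z$ would be determined by $s$. By irreducibility every $z$ occurs in the class, and these $k_0$ laws are distinct. This contradicts $|M|<k_0$. The limit is therefore negative. There are finitely many such machines and $f(n)=o(n)$, so eventually (\ref{eq:select}) fails for all $k<k_0$.

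We turn to overestimation. Suppose first that $f(n)\geq(1+2\varepsilon)f^*(n)$ for large $n$. Let $k=k_0+j\leq\min(K(n),n)$ with $j\geq1$. Then
\[
k\leq(k_0+1)j,\qquad k\log k\leq j\log k+Cj,\qquad \log\log(k\log n)\leq\log(2f^*(n)).
\]
Theorem~\ref{teo:lik}(a) gives, uniformly in $j$,
\[
\frac{\Lambda_n(k)}j\leq\frac{\log\log n}j+(m-1)\log k+o(f^*(n)).
\]
Each of the first two terms is at most $f^*(n)$. The second is bounded if $j\leq1/\varepsilon$, and the first is at most $\varepsilon f^*(n)$ otherwise. So the right side is eventually smaller than $f(n)$, and (\ref{eq:select}) fails.

Suppose next that $f(n)\geq(m-1)\log n$. The previous argument, with cutoff $\sqrt n$, excludes $k_0<k\leq\sqrt n$. Comparison with $k=1$ gives $(\hat k_n-1)f(n)\leq n\log m$, so $\hat k_n\leq Cn/\log n$. For $\sqrt n<k\leq Cn/\log n$ and large $n$, (\ref{eq:crude}) yields
\[
\Lambda_n(k)\leq(m-1)k\bigl(\log n-\tfrac12\log\log n+C\bigr)<(k-k_0)(m-1)\log n .
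\]
This proves (a).

To prove (b), let the symbols be independent and uniform, and let $f(n)\leq(1-2\varepsilon)f^*(n)$ for large $n$. Suppose that $f^*(n)>\log\log n$ for infinitely many $n$. Along these $n$, the number $k=\min(K(n),\lfloor n/\log^2n\rfloor)$ tends to infinity, $k\log k=o(n)$ and $(m-1)\log k\sim f^*(n)$. Parts (a) and (b) of Theorem~\ref{teo:lik} give, for all large such $n$,
\[
\Lambda_n(k)-\Lambda_n(1)\geq(1-\varepsilon)kf^*(n)-2f^*(n)>kf(n),
\]
and hence $\hat k_n>1$.

In the remaining case $f^*(n)=\log\log n$ for all large $n$, and we use the law of the iterated logarithm as in \citet{finesso1990}. Fix $a\in A$, and consider the two-state machine with states $\xi_0=0$ and $\xi_t=\Id\{X_t=a\}$. It shows that $\Lambda_n(2)-\Lambda_n(1)\geq nI_n$, where $I_n$ is the mutual information of the empirical law of the pairs $(\xi_{t-1},\xi_t)$, $t\leq n$. This law converges to a product law with positive entries. So $I_n=(\frac12+o(1))\rho_n^2$, where $\rho_n$ is its correlation coefficient. With $\zeta_t=(m\xi_t-1)/\sqrt{m-1}$,
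\[
n\rho_n=(1+o(1))\sum_{t=2}^n\zeta_{t-1}\zeta_t+O(\log\log n).
\]
Theorem~\ref{teo:lil}, applied to $\zeta_{t-1}\zeta_t$, gives $\limsup nI_n/\log\log n=1$. Thus $\Lambda_n(2)-\Lambda_n(1)>f(n)$ infinitely often. \qed

\medskip
\noindent\emph{Proof of Corollary~\ref{cor:bic}.}
The consistency statements follow from Theorem~\ref{teo:pen}.

In (a), let $c<1$ and put $y=(m-1)k(\log n)/n$. By (\ref{eq:curve}), the criterion divided by $n$ is at least $(H-y)_++cy-o(1)$, uniformly in $k\leq n$. By Theorem~\ref{teo:lik}(c) with $y=H>0$, its minimum is at most $cH+o(1)$. Since
\[
(H-y)_++cy\geq cH+\min(c,1-c)\,|y-H|,
\]
the value of $y$ at $\hat k_n$ tends to $H$.

In (b), let $c<\gamma$. Theorem~\ref{teo:lik}(a) gives
\[
\Lambda_n(k)-kf(n)\leq(\gamma-c+o(1))(m-1)k\log n
\]
uniformly in $k\leq K(n)$. Theorem~\ref{teo:lik}(b) gives the reverse inequality at $k=K(n)$. Hence $\hat k_n/K(n)\to1$. \qed

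\begin{remark}
Corollary~\ref{cor:bic} remains true if the likelihood is maximized over irreducible sources only. Indeed, some word of length $O(\log n)$ does not occur in $X_1^n$. In the source $Q'$, run the copy of $Q$ together with a string-matching automaton for this word, and return to the initial state when the word appears. This adds $O(\log n)$ states and does not change the probability of $X_1^n$. Every state now leads to the initial one with positive probability, so the part of the source that can be visited is irreducible.
\end{remark}

\subsection{Proof of Theorem~\ref{teo:reg}}

The upper bound follows from Lemma~\ref{lem:kt} and $R_n(k)\leq n\log m$. For the lower bound, fix $\varepsilon\in(0,1)$.

Let first $k>n^{1-\varepsilon}$. When $P$ is the uniform i.i.d.\ law, $e^{R_n(k)}$ is the expectation of $e^{\Lambda_n(k)}$. For large $n$, (\ref{eq:store}) holds with $Q=P$ with probability at least $1/2$. Since $2\log k\geq(1-\varepsilon)\log(nk)$,
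\[
R_n(k)\geq(1-\varepsilon)^2\min\Bigl\{\frac{m-1}2\,k\log(nk),\ n\log m\Bigr\}-\log2 .
\]

Let now $k\leq n^{1-\varepsilon}$. We use a tree followed by a table of words, in the spirit of \citet{champarnaud1989} and \citet{ishigami1997}. Put $L=\lfloor\log_m(\varepsilon k/2)\rfloor_+$. The nonempty words of length at most $L$ will be states, and there are at most $\varepsilon k$ of them. Use the other $k'\geq(1-\varepsilon)k$ states as the internal nodes of a full $m$-ary tree, filled level by level. It has $l=(m-1)k'+1$ leaves, of depth at most $1+\log_2k$.

Let $\varphi$ be any map from the leaves to $A^L$. There is a source on these states that draws a leaf $u$ from any prescribed distribution by descending the tree, then emits $\varphi(u)$, and then returns to the root. While it emits $\varphi(u)$, its state is the part of that word still to come.

Put $T=\lfloor n/(1+2\log_2n)\rfloor$, so that $T\geq l$ for large $n$. Consider the strings
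\[
u_1\varphi(u_1)\cdots u_T\varphi(u_T)
\]
in which every leaf occurs among $u_1,\dots,u_T$. They have length at most $n$, none is a prefix of another, and each determines both $\varphi$ and $u_1,\dots,u_T$. For each of them take the source whose distribution on the leaves is the empirical one, and sum its probabilities over all extensions to length $n$. This gives
\[
e^{R_n(k)}\geq m^{Ll}\sum_{\substack{n_1+\dots+n_l=T\\ n_1,\dots,n_l\geq1}}
\frac{T!}{n_1!\cdots n_l!}\prod_{u=1}^l\Bigl(\frac{n_u}T\Bigr)^{n_u}.
\]
The sum has $\binom{T-1}{l-1}\geq(T/l)^{l-1}$ terms. By the bounds $\sqrt j\,(j/e)^j\leq j!\leq e\sqrt j\,(j/e)^j$ and the inequality of arithmetic and geometric means, each term is at least $e^{-l}(T/l)^{-(l-1)/2}$. Also $L\log m\geq\log(\varepsilon k/(2m))$. Therefore
\[
R_n(k)\geq(l-1)\Bigl(\log k+\frac12\log\frac nk-O(\log\log n)\Bigr)
\geq(1-\varepsilon-o(1))\,\frac{m-1}2\,k\log(nk),
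\]
uniformly in $k\leq n^{1-\varepsilon}$. As $\varepsilon$ is arbitrary, the theorem follows. \qed

\section{Final Remarks}

We have shown that the minimal penalty for finite-state sources is the larger of two costs. One is the iterated logarithm, which is already present for Markov chains. The other is the information held by the transition table, about $(m-1)\log k$ per state. BIC does not charge for the table, and its charge for the real parameters covers this cost only up to about $\sqrt n$ states.

Theorem~\ref{teo:reg} also shows that a universal code can match all $k$-state sources, with vanishing regret per symbol, if and only if $k=o(n/\log n)$. This may be compared with the linear critical number of contexts that \citet{ziv2007} found for prediction by context trees.

Two questions are left open. The first is the boundary case $f(n)\sim f^*(n)$, which we decide only when $f(n)\geq(m-1)\log n$. In particular, BIC with the cutoff exactly $\sqrt n$ is not covered. The second concerns sources with forbidden transitions. Our consistency results include them, but for a given source of this kind a smaller penalty may suffice.

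\section{Appendix}

\subsection{Counting machines}

The next two bounds are standard. We recall their short proofs.

\begin{lemma}\label{lem:count}
Up to relabeling of the states, there are at most $e^{2k}k^{(m-1)k}$ machines with $k$ states.
\end{lemma}

\begin{proof}
There are $k^{mk}$ transition maps on $\{1,\dots,k\}$. Give the label $1$ to the initial state. As all states are reachable, the $(k-1)!$ labelings of the others yield distinct maps. Finally, $(k-1)!\geq k^ke^{-2k}$.
\end{proof}

\begin{lemma}\label{lem:kt}
For $k\leq n$ we have $R_n(k)\leq\frac{m-1}2k\log(nk)+Ck$, where $C$ depends only on $m$.
\end{lemma}

\begin{proof}
The sequential rule of \citet{krichevsky1981} gives to any word of length $N$ a probability of at least $C^{-1}(N+1)^{-(m-1)/2}$ times its maximum i.i.d.\ likelihood. Using this rule separately at each state of a machine $M$ defines a distribution on $A^n$. If $|M|\leq k$, concavity then gives
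\[
\sum_{x_1^n}\hat P_M(x_1^n)\leq C^k(1+n/k)^{(m-1)k/2}.
\]
Sum over the machines using Lemma~\ref{lem:count}.
\end{proof}

\subsection{Inequalities for empirical probabilities}

For distributions $p$ and $q$ on $A$, let $D(p\Vert q)=\sum_ap(a)\log(p(a)/q(a))$. If $p$ vanishes wherever $q$ does, then
\begin{equation}\label{eq:div}
\Vert\sqrt p-\sqrt q\Vert^2\leq D(p\Vert q)\leq\sum_{a\colon q(a)>0}\frac{(p(a)-q(a))^2}{q(a)},
\end{equation}
where the norm is Euclidean. Both inequalities follow from $\log y\leq y-1$; for the second see also \citet[Lemma~6.3]{csiszar2006}.

\begin{lemma}\label{lem:grid}
Let $p$ be a distribution on $A$ and let $j\geq0$ be an integer. There is a countable family of pairs $(q,w)$, where $q$ is a distribution on $A$ and the weights $w>0$ sum to at most one, with the following property. Suppose the counts $(N_a)_{a\in A}$ vanish wherever $p$ does, and their sum $N$ satisfies $\lceil\log_2\max(N,1)\rceil=j$. Put $\hat p(a)=N_a/N$ and $G=ND(\hat p\Vert p)$, with $G=0$ if $N=0$. Then some pair satisfies
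\[
w\prod_{a\in A}\Bigl(\frac{q(a)}{p(a)}\Bigr)^{N_a}\geq\frac{e^{G}}{C(1+G)^m},
\]
where $C$ depends only on $m$.
\end{lemma}

\begin{proof}
Put $J=2^{j/2}$, and apply square roots and ceilings coordinatewise. For each $v\in\mathbb Z^A$ such that $y=v+\lceil J\sqrt p\,\rceil$ is not zero, include the pair
\[
q(a)=\frac{y_a^2}{\Vert y\Vert^2},\qquad w=\prod_{a\in A}\frac1{2(|v_a|+1)(|v_a|+2)} .
\]
These weights sum to at most one. If $N=0$, take $v=0$.

Otherwise $N\leq J^2<2N$, and we take $v$ so that $y=\lceil J\sqrt{\hat p}\,\rceil$. Then $\Vert y/J-\sqrt{\hat p}\Vert\leq\sqrt m/J$. Hence $\Vert\sqrt q-\sqrt{\hat p}\Vert\leq2\sqrt m/J$ and $\sqrt{\hat p}\leq(1+\sqrt m)\sqrt q$. The second inequality in (\ref{eq:div}) gives
\[
ND(\hat p\Vert q)\leq N(2+\sqrt m)^2\Vert\sqrt q-\sqrt{\hat p}\Vert^2\leq4m(2+\sqrt m)^2 .
\]
The first gives $|v_a|\leq1+J\sqrt{G/N}\leq1+\sqrt{2G}$, so $w\geq(22(1+G))^{-m}$. To conclude, note that $\prod_a(q(a)/p(a))^{N_a}=\exp(G-ND(\hat p\Vert q))$.
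\end{proof}

We also used the following law of the iterated logarithm, due to \citet{stout1970}.

\begin{theorem}\label{teo:lil}
Let $(Y_t)$ be a stationary ergodic martingale difference sequence with variance one. Then almost surely
\[
\limsup_{n\to\infty}\frac{|Y_1+\dots+Y_n|}{\sqrt{2n\log\log n}}=1 .
\]
\end{theorem}

\end{document}
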